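\documentclass{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}

\title{The average Euclidean distance degree of the multiview variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To reconstruct a point from its images in $N$ cameras, one minimizes the distance from the data to the \emph{multiview variety}. This problem has about $\frac92N^3$ complex critical points. In this paper we count the real ones. A generic configuration has at least $\binom N3$ of them, and this bound is sharp. For random cameras with a continuous positive density, the number is $\binom N3+2N$ plus an error of bounded mean, which converges in law to twice the difference of two independent Poisson variables. The leading term is the same for every bounded density, so asymptotically one critical point in $27$ is real.
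\end{abstract}

\section{Introduction}
A point in space is photographed by cameras $C_1,\dots,C_N$, and its images $u_1,\dots,u_N\in\RR^2$ are measured with some noise. \emph{Triangulation} recovers the point by minimizing
\[
\mathrm{error}(q)=\sum_{i=1}^N|C_i(q)-u_i|^2
\]
over $q\in\RR^3$. This function is not convex, and the number of its critical points is a standard measure of how hard it is to minimize.

Harris and Lowengrub \cite{HL} computed the Chern-Mather class of the multiview variety and obtained the bound $6N^3-15N^2+11N-4$. Maxim, Rodriguez and Wang \cite{MRW} then proved that for $N\ge3$ general cameras there are exactly
\[
\tfrac92N^3-\tfrac{21}2N^2+8N-4
\]
complex critical points, as had been conjectured in \cite{ED} from the computations in \cite{SSN}. Complex counts for variants of the problem appear in \cite{DR,FR,HrS}. For triangulation itself, which takes place over $\RR$, such counts are only upper bounds.

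We study the number $R_N$ of critical points of $\mathrm{error}(q)$ in $\RR^3$. After translating the $i$-th image so that $u_i=0$, the pair $(C_i,u_i)$ is described by a $3\times4$ matrix up to scale, which we call a \emph{view}. Our main result is that for random views, $R_N$ is again a cubic polynomial up to an error of bounded mean.

\begin{thm}\label{thm:main}
Suppose that the $N\geq 3$ views are independent, with densities $\phi_1,\dots,\phi_N$ relative to the uniform probability measure on $\PP^{11}_\RR$. Fix $\kappa\ge1$, and let
\[
r(N)=\binom N3+2N=\tfrac16N^3-\tfrac12N^2+\tfrac73N .
\]
\begin{itemize}
\item[(a)] If $\phi_i\le\kappa$ for all $i$, then $\EE\,|R_N-r(N)|=O_\kappa(N^{8/3})$.
\item[(b)] If $\kappa^{-1}\le\phi_i\le\kappa$ for all $i$, then $\EE\,|R_N-r(N)|=O_\kappa(1)$.
\item[(c)] If every $\phi_i$ equals a fixed continuous positive function $\phi$, then $\frac12(R_N-r(N))$ converges in law to the difference of two independent Poisson variables with means $\lambda_+,\lambda_-\in(0,\infty)$, and
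\[
\EE R_N=r(N)+2(\lambda_+-\lambda_-)+o(1).
\]
\end{itemize}
\end{thm}

Part (c) applies to Gaussian cameras with Gaussian image points. It therefore gives, up to $o(1)$, the \emph{average ED degree} \cite[Section 4]{ED} of the affine multiview variety, averaged over the cameras. The constants $\lambda_\pm$ are the explicit expectations (\ref{eq:lambda}), which we have not evaluated in closed form. We do not claim that the exponent in (a) is optimal. Calibrated cameras form a null set, so the theorem does not cover them.

We also find the smallest possible number of real critical points.

\begin{thm}\label{thm:min}
For every $N\ge3$, a generic configuration of views has $R_N\ge\binom N3$. Equality holds on a nonempty open set of configurations.
\end{thm}

The closest probabilistic result that we know is \cite{BFSS}, which computes the average number of real solutions of the five point problem. The role of the regions cut out by the camera planes is familiar in computer vision (see \cite{HSch}), and our lower bound (\ref{eq:sandwich}) on the Hessian is a variant of the convexity estimate of Hartley and Seo \cite{HSeo}. We will pair camera centers with nearby saddles, in analogy with the pairing of zeros and critical points of random polynomials \cite{Han}.

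In section \ref{sec:real} we use Morse theory to express $R_N$ in terms of the critical points of odd index, and we prove theorem \ref{thm:min}. Section \ref{sec:jets} describes the distribution of the derivatives of the error function at a point.

In section \ref{sec:saddles} we show that a typical camera produces exactly one saddle, very close to its center. We bound all other saddles by the Kac-Rice method \cite{AW}. This proves (a) and (b), and it explains the polynomial: $r(N)$ is the number $\binom N3+N$ of regions plus the number $N$ of centers.

A camera is atypical when the gradient of the other cameras' error at its center makes an angle $O(N^{-1/2})$ with the normal of its plane. This has probability of order $1/N$. In section \ref{sec:limit} we show that such a camera produces $0$, $1$ or $2$ saddles, and deduce (c).

\section{Definitions and notation}
All spaces are real unless we say otherwise. A camera is a $3\times4$ matrix $P$ of rank three. We write $F$ for its first two rows and $h$ for its last row, so that the image of $x\in\PP^3$ is $Fx/h(x)$. The \emph{camera plane} is $H=\{h=0\}$ and the \emph{camera center} is $q=\ker P\in H$.

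The view associated with a camera and an image point $u$ is obtained by replacing $F$ with $F-uh$. From now on we assume that this has been done, and we set
\[
e_i(x)=\frac{|F_ix|^2}{2h_i(x)^2},\qquad E=\sum_{i=1}^Ne_i=\tfrac12\,\mathrm{error},\qquad G_i=E-e_i .
\]
The cameras are in \emph{general position} if any four or fewer of the $h_i$ are linearly independent and $q_i\notin H_j$ for $i\ne j$. We let $c_k$ be the number of critical points of $E$ of index $k$. For brevity, every critical point of positive index is called a \emph{saddle}.

We write $|\cdot|$ for the Euclidean or Frobenius norm and $\|\cdot\|$ for the operator norm. Points of $\PP^3$ are represented by unit vectors. The \emph{chart at $x$} is the map $y\mapsto[x+y]$ defined on $x^\perp\cong\RR^3$. Gradients and Hessians at $x$ are computed in this chart, and they agree with those of the round metric. Densities on $\PP^{11}$ are identified with even densities on the unit sphere $\mathbb S^{11}$.

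\begin{example}
Suppose that the camera and the image point $u$ have independent standard Gaussian entries. The view is the camera multiplied by a unipotent matrix $T_u$, so its density on $\mathbb S^{11}$ is $\phi(P)=\EE_u|T_u^{-1}P|^{-12}$. The integrand is at most $(1+|u|)^{12}$, so $\phi$ is continuous and positive.

Alternatively, start with any views of norm one and perturb them independently at a fixed noise level. Uniform noise in a small ball satisfies the hypothesis of (a), and Gaussian noise satisfies that of (b).
\end{example}

In the probabilistic arguments $N$ is large. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and the positive constants $c$ and $C$, depend only on $\kappa$ unless stated otherwise.

\section{The real multiview variety}\label{sec:real}
In this section we relate the numbers $c_k$ to the topology of the multiview variety. We then construct configurations with no saddles.

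\subsection{A lower bound}
Let the cameras be in general position. Blow up $\PP^3$ at the centers, and let $X$ be the complement of the proper transforms of the planes. For $N\geq3$ general cameras this is the real locus of the affine multiview variety \cite{MRW}.

In an affine chart around $q_i$ we have coordinates $(Y,Z)=P_ix\in\RR^2\times\RR$, in which $e_i=|Y|^2/(2Z^2)$. Near the exceptional divisor, $X$ has coordinates $u=Y/Z$ and $Z$, and $E=\frac12|u|^2+G_i(Zu,Z)$. Thus $E$ is smooth on $X$, and it has a critical point on this divisor if and only if
\begin{equation}\label{eq:exc}
\partial_ZG_i(q_i)=0 .
\end{equation}

Near a point of the boundary of $X$ there are coordinates $z_1,z_2,z_3$ in which $E=A_0+\sum_{j=1}^kA_j/z_j^2$, where the $A_j$ are smooth and $A_1,\dots,A_k>0$. Hence $E$ is proper. Close to this point, the vector field $V=\sum_{j=1}^kz_j\partial_{z_j}$ satisfies
\begin{equation}\label{eq:boundary}
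V(A_j/z_j^2)\le-c/z_j^2\quad(1\le j\le k),\qquad\text{and therefore}\qquad VE<0 .
\end{equation}
So the critical points stay in a compact subset of $X$, uniformly under small changes of the cameras.

We call a configuration in general position \emph{generic} if $E$ is a Morse function on $X$ with no critical points on the exceptional divisors or on the plane at infinity. This is an open condition.

\begin{prop}\label{prop:morse}
For $N\ge3$, almost every configuration is generic. For a generic configuration,
\[
R_N=\binom N3+2(c_1+c_3)\le27N^3 .
\]
\end{prop}
\begin{proof}
Almost surely, no point satisfies $F_ix=F_jx=0$ with $i\ne j$. If $x\notin H_i$ and $F_ix\ne0$, then $\nabla e_i(x)$ is a surjective affine function of $F_i|_{x^\perp}$. The first claim follows from parametric transversality and (\ref{eq:exc}). The upper bound is B\'ezout's theorem.

The planes divide $\PP^3$ into $\binom N3+N$ open $3$-cells, and $X$ is the union of these with $N$ open $2$-cells. Its Euler characteristic with compact supports is therefore $-\binom N3$. Since $X$ is a $3$-manifold, $\chi(X)=\binom N3$. Morse theory now gives $c_0-c_1+c_2-c_3=\binom N3$.
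\end{proof}

\subsection{Constructing configurations with no saddles}
Let $W$ be a line or plane which contains no center, and on which the $H_i$ cut out an arrangement in general position. We say that $E$ is \emph{simple on $W$} if all critical points of $E|_W$ are nondegenerate minima. We say that $E$ is simple on $\PP^3$ if this holds on $X$. The estimate (\ref{eq:boundary}) is also valid on $W$, so simplicity is an open condition on $W$ and the cameras.

\begin{lem}\label{lem:base}
Consider the three cameras with
\[
2E=\sum_{i=1}^3\frac{x_0^2+(x_j-x_k)^2}{x_i^2},
\]
where $(i,j,k)$ is a cyclic permutation of $(1,2,3)$, and put $\Sigma=x_1+x_2+x_3$. Then $E$ is simple on $\PP^3$, on the line $L_0=\{x_0=\Sigma=0\}$, and on the plane $\{\epsilon x_0=\Sigma\}$ for all small $\epsilon>0$.
\end{lem}
\begin{proof}
We have $G_1(0,t,1,1)=(1-t)^2$, so (\ref{eq:exc}) fails for the first camera, and by symmetry for all three. Every critical point thus lies off the planes, and it has $x_0=0$. On the plane $x_0=0$ the functions $r_i=(x_j-x_k)/x_i$ define an immersion, because the centers are not collinear. Its image lies in the smooth surface
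\[
r_1+r_2+r_3+r_1r_2r_3=0 .
\]
At a critical point there is a multiplier $t$ with $r_i=t(1+r_jr_k)$, and so $(r_i-r_j)(1+tr_k)=0$. In particular, the $r_i$ cannot all be distinct. If $r_1=r_2\ne r_3$, then $t=-1/r_1$ and $r_3=-2r_1/(1+r_1^2)$, which leads to $r_1^4=-1$. Hence the $r_i$ are equal, and therefore zero. The only critical point is $[0:1:1:1]$, which is a nondegenerate minimum.

On $L_0$ put $x_i=\cos(\vartheta+2\pi i/3)$. Then $2E=3\sum\tan^2(\vartheta+2\pi i/3)$, and this has positive second derivative.

On the plane $\{\epsilon x_0=\Sigma\}$ we have
\[
2\epsilon^2E=\Sigma^2\sum x_i^{-2}+\epsilon^2\sum r_i^2 .
\]
The argument of (\ref{eq:boundary}) keeps the critical points out of a neighborhood of the boundary which is independent of $\epsilon$. At the boundary points on $L_0$, one takes $\Sigma$ as the second coordinate, so that $V\Sigma=0$. The first summand has positive definite Hessian in the chart $\Sigma=1$. It therefore remains to consider critical points which approach an interior point of $L_0$ as $\epsilon\to0$. These have $\Sigma=O(\epsilon^2)$. In coordinates $(\Sigma,\vartheta)$ the Hessian has positive diagonal entries of orders $1$ and $\epsilon^2$, and off-diagonal entry $O(\epsilon^2)$. So it is positive definite.
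\end{proof}

\begin{proof}[Proof of theorem \ref{thm:min}]
By proposition \ref{prop:morse} and openness, it suffices to find $N$ cameras for which $E$ is simple on $\PP^3$. Start with the cameras of lemma \ref{lem:base}. Take $N-3$ of the planes in that lemma, and perturb them to planes $H_4,\dots,H_N$ in general position with $H_1,H_2,H_3$. Write $E_n=e_1+\dots+e_n$. For $n=3$ we then have the following property:
\begin{center}
$E_n$ is simple on $\PP^3$, on $H_j$ for $j>n$, and on $H_j\cap H_k$ for $k>j>n$.
\end{center}

To pass from $n$ to $n+1$, let $H=H_{n+1}$, and let $W$ run over the subspaces in the statement for $n+1$. Move $H$ slightly so that it contains no critical point of any $E_n|_W$. Choose a minimum $q$ of $E_n|_H$, and move the later planes slightly so that they avoid $q$. Take a camera with center $q$ and plane $H$, and let $e$ be its error function. Multiplying its first two rows by $\epsilon$ gives $E_{n+1}=E_n+\epsilon^2e$.

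Consider critical points $x_\epsilon$ of $E_{n+1}|_W$ along a sequence $\epsilon\to0$. We may assume that they converge to a point $x$ of $W$, blown up at the old centers if $W=\PP^3$. We show that they are eventually nondegenerate minima. By (\ref{eq:boundary}), $x$ is not on the proper transform of an old plane. If $x\notin H$, then $x$ is a nondegenerate minimum of $E_n|_W$, and we are done.

If $x\in H\setminus\{q\}$, choose coordinates $(y,z)$ on $W$ in which $e=z^{-2}$. Then $\nabla_yE_n(x)=0$, so $\nabla_y^2E_n(x)$ is positive definite. Also $2\epsilon^2z^{-3}\to\partial_zE_n(x)\ne0$ along the sequence. Thus $\epsilon^2z^{-4}\to\infty$, and the Hessian $\nabla^2E_n+6\epsilon^2z^{-4}dz^2$ is eventually positive definite.

Finally, suppose that $x=q$, and use the coordinates $(Y,Z)$ of the new camera. Since $\partial_ZE_n(q)\ne0$, the points $x_\epsilon$ are not on its exceptional divisor. At $x_\epsilon$ we have $Z\partial_ZE_n=\epsilon^2|Y|^2/Z^2\ge0$, so $Z\partial_ZE_n\ge c|Z|$. Since $q$ is a nondegenerate minimum on $H$, we also have $Y\cdot\nabla_YE_n\ge-C|Y||Z|$. But $Y\cdot\nabla_YE_n+Z\partial_ZE_n=0$ at $x_\epsilon$, because $e$ is homogeneous of degree zero. This is a contradiction.
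\end{proof}

\section{The derivatives of the error function}\label{sec:jets}
In this section we fix a point $x$ and study the gradients and Hessians of the functions $e_i$ at $x$. All estimates are uniform in $x$.

\subsection{A single camera}
Scale $P$ so that $h(x)=1$, and rotate the image through an angle $\vartheta$ so that $Px=(s,0,1)$ with $s\ge0$. Let $\alpha,\gamma,b$ be the rows of $Q=P|_{x^\perp}$, and put
\[
S=1+s^2,\qquad v=\alpha-sb,\qquad p=|P|/|h(x)|,\qquad m=|v|^2+p^2 .
\]
In the chart at $x$,
\[
e(y)=\frac{s^2}2+s\,\frac{v\cdot y}{1+b\cdot y}+\frac{(v\cdot y)^2+(\gamma\cdot y)^2}{2(1+b\cdot y)^2}.
\]
So the gradient at $x$ is $g=sv$. Note that $p\ge1$, $|v|\le p^2$ and $|g|\le p^3$. Since $s|b|\le|v|+p$, for real or complex $y$ with $|y|\le1/(2p)$ we have
\begin{equation}\label{eq:derivs}
\|\nabla^2e(y)\|\lesssim m\lesssim p^4,\qquad\|\nabla^3e(y)\|\lesssim p^5 .
\end{equation}

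Define $\tau>0$, a unit vector $\omega$ and vectors $\eta,\theta$ by
\[
\tau\omega=\frac{\alpha-sb}{\sqrt S},\qquad\tau\eta=\frac{s\alpha+b}{\sqrt S},\qquad\tau\theta=\gamma .
\]
Let $\rho^2=1+|\eta|^2+|\theta|^2$ and $\Delta=|\det(\omega,\eta,\theta)|$. Then
\[
|g|=s\sqrt S\,\tau,\qquad|Q|=\tau\rho,\qquad|\det Q|=\tau^3\Delta,\qquad p^2=S+\tau^2\rho^2 .
\]
The Hessian at $x$ is the quadratic form $M=\tau^2\big((1+3s^2)\omega^2-2s\,\omega\eta+\theta^2\big)$. It follows that
\begin{equation}\label{eq:sandwich}
vv^T-p^2I\le M\le4vv^T+p^2I,\qquad|\det M|=s^2\tau^6\Delta^2 .
\end{equation}

In the chart $h(x)=1$, the uniform measure on $\PP^{11}$ is a constant times $p^{-12}$ times Lebesgue measure. In the coordinates $(s,\vartheta,\eta,\theta,g)$ it is therefore a constant multiple of
\[
p^{-12}\tau^6s^{-2}S^{-3/2}\,ds\,d\vartheta\,d\eta\,d\theta\,dg .
\]
For a function $f\ge0$ of the camera, we denote by $\langle f\rangle_w$ the integral of $f$ against this density over $s,\vartheta,\eta,\theta$, with $g=w$ held fixed. Thus $\EE f\lesssim\int\langle f\rangle_w\,dw$.

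\begin{lem}\label{lem:one}
For $w\ne0$ and $L\ge1$,
\begin{gather*}
\langle m\rangle_w\lesssim|w|^{-2},\qquad\langle p^2\rangle_w\lesssim|w|^{-8/3},\qquad\langle p^4\rangle_w\lesssim|w|^{-11/6},\qquad\langle p|v|^2\rangle_w\lesssim|w|^{-5/3},\\
\langle p^2|v|^2\one_{p\ge L}\rangle_w\lesssim L^{-1}|w|^{-1},\qquad\langle p^2\one_{p\ge L}\rangle_w\lesssim L^{-3/2}|w|^{-13/6}.
\end{gather*}
Moreover, $\langle1\rangle_w\gtrsim|w|^{-10/3}$ for $|w|\ge1$.
\end{lem}
\begin{proof}
Integrate over $(\tau\eta,\tau\theta)\in\RR^6$ and substitute $k=sS$. Since $|v|=|w|/s$, for $0\le a<6$ we get
\[
\langle p^a|v|^n\rangle_w\asymp|w|^n\int_0^\infty s^{4-a-n}S^{(1-a)/2}\,(k^2+|w|^2)^{a/2-3}\,dk .
\]
For $(a,n)=(0,2),(2,0),(4,0),(1,2)$, the factor $s^{4-a-n}S^{(1-a)/2}$ is at most $k$, $\min(k,k^{1/3})$, $k^{-5/6}$, $k^{1/3}$ respectively. This gives the first line. For $a=n=0$ and $k\ge1$ the factor is $\asymp k^{5/3}$, which gives the lower bound.

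If $p\ge L$ then $2p^2\ge\tau^2\rho^2+L^2$. Substitute $t=L/\tau=s\sqrt S\,L/|w|$. The measure that defines $\langle p^2|v|^2\one_{p\ge L}\rangle_w$ is then at most a constant times
\begin{equation}\label{eq:meas1}
\frac1{L|w|}\cdot(\rho^2+t^2)^{-5}\,dt\,d\eta\,d\theta .
\end{equation}
The second factor has finite mass, even after multiplication by $t$. This proves the fifth estimate. As $|v|^{-2}\le t/(L|w|)$, it also gives $\langle p^2\one_{p\ge L}\rangle_w\lesssim L^{-2}|w|^{-2}$. The sixth estimate is a weighted geometric mean of this one and the second.
\end{proof}

\subsection{Sums over cameras}
Let $J$ be a set of at least $N-3$ cameras. Let $\lambda_J$ be the smallest eigenvalue of $\sum_{j\in J}v_jv_j^T$, and put
\[
w_J=\sum_{j\in J}g_j,\qquad\beta_J=\sum_{j\in J}p_j^2,\qquad n_J=3+\frac{\beta_J}{\max_{j\in J}p_j^2},\qquad L_J=\max\big(1,\sqrt{\lambda_J/n_J}\big).
\]

\begin{lem}\label{lem:sums}
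Fix $0<a<3$. Under the hypothesis of (a), $\EE|w_J|^{-a}\lesssim N^{-a/2}$. Under the hypothesis of (b):
\begin{itemize}
\item $\EE|w_J|^{-a}\lesssim N^{-3a}$;
\item each moment of $n_J$ and of $N^2/L_J$ is bounded;
\item $|w_J|/N^3$, $\beta_J/N^2$, $\lambda_J/N^4$ and their reciprocals are bounded in probability.
\end{itemize}
\end{lem}
\begin{proof}
By lemma \ref{lem:one}, the density $f_j$ of $g_j$ is $O(\min(|g|^{-2},|g|^{-8/3}))$. So $f_j$ is bounded in $L^{4/3}$, and its characteristic function $\hat f_j$ is bounded in $L^4$. We have
\[
1-|\hat f_j(\xi)|=\min_t\EE\big(1-\cos(\xi\cdot g_j-t)\big).
\]
Since $\Pr(p_j>t)\lesssim1/t$, a fixed ball carries half the mass of $f_j$. The part of this ball where $\xi\cdot g-t$ is within $\epsilon\min(1,|\xi|)$ of $2\pi\mathbb Z$ has volume $O(\epsilon)$, and hence mass below $1/4$ for small $\epsilon$. Thus $1-|\hat f_j(\xi)|\gtrsim\min(1,|\xi|)^2$.

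In case (b), integrate instead over the shell $|g|\asymp\max(1,1/|\xi|)$, using the lower bound in lemma \ref{lem:one}. This gives $1-|\hat f_j(\xi)|\gtrsim\min(1,|\xi|)^{1/3}$. By Fourier inversion, the density of $w_J$ is $O(N^{-3/2})$ in case (a) and $O(N^{-9})$ in case (b). The bounds on negative moments follow.

In case (b) we have $\Pr(p_j>t)\asymp1/t$ for $t\ge1$, so $\Pr(\max_Jp_j\le t)\le e^{-cN/t}$. Condition on the index and the value $t$ of the maximum. The other ratios $p_j^2/t^2$ are independent, lie in $[0,1]$, and have mean $O(1/t)$. The conditional $k$-th moment of $n_J$ is therefore $O_k(1+(N/t)^k)$, which has bounded expectation.

For $|P|=1$, the conditions $|Fx|\ge\frac12$, $|h|_{x^\perp}|\ge\frac12$ and $|h(x)|\le1/(10t)$ imply $|v|\ge t^2$. By rotational symmetry of the uniform measure, the probability that $|v_j|\ge t^2$ and $\omega_j$ lies in a given cap of fixed radius is thus $\gtrsim1/t$. Using three small caps around orthogonal directions, we get $\Pr(\lambda_J\le ct^4)\le3e^{-cN/t}$ for $t\ge1$. This bounds the moments of $N^2/L_J$. The last claim follows from these estimates and the inequalities $|w_J|\le\beta_J^{3/2}$, $\lambda_J\le\beta_J^2$ and $\beta_J\le n_J\max_Jp_j^2$.
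\end{proof}

\section{Saddles and camera centers}\label{sec:saddles}
In this section we assign each saddle to a camera, and show that most cameras receive exactly one. All configurations are assumed to be generic.

A critical point $x$ \emph{belongs} to the camera for which $p_j(x)$ is largest, with ties broken by index. Let $\nu_i$ be the number of saddles that belong to camera $i$. When $i$ is fixed we omit it from the notation, and a prime denotes the sum over all $j\ne i$. Thus $g'=\nabla G(x)$, $M'=\nabla^2G(x)$, $m'=\sum_{j\neq i}m_j$ and $\beta'=\sum_{j\neq i}p_j^2$. We also set
\[
\Lambda=m'+N^4+\big(N+\sqrt{\beta'}\big)|g'| .
\]

\subsection{The saddle near a center}
\begin{defn}
Let $x$ be either $q_i$ or a critical point of $E$. Let $Q=P_i|_{x^\perp}$ and $\sigma=(\xi,\zeta)=-Q^{-T}g'\in\RR^2\times\RR$. We call $x$ \emph{inner} for camera $i$ if $Q$ is invertible, $\xi\ne0$, and
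\[
\delta=\Lambda\,\|Q^{-1}\|^2\,|\sigma|^2/|\xi|^4\le\delta_0 ,
\]
where $\delta_0$ is a small absolute constant. The saddles that belong to camera $i$ and are not inner for it are its \emph{outer} saddles.
\end{defn}

\begin{lem}\label{lem:inner}
If $q_i$ is inner, then $\nu_i\ge1$. At most one critical point is inner for camera $i$. Such a point has index one and lies within $N^{-3/2}$ of $q_i$.
\end{lem}
\begin{proof}
Let $x$ be inner, and work in the chart at $x$. We have $P(x+y)=Q(y-y_*)$, where $y_*$ represents the center. The gradient map of $|Y|^2/(2Z^2)$ is birational, with inverse
\[
T(\xi,\zeta)=\big(\zeta^2\xi/|\xi|^4,\,-\zeta/|\xi|^2\big).
\]
Note that $|T(\sigma)|\le|\sigma|^2/|\xi|^3$. Within distance $|\xi|/10$ of $\sigma$ we have $|T|\le2|\sigma|^2/|\xi|^3$ and $\|DT\|\lesssim|\sigma|^2/|\xi|^4$.

Put $\ell=\|Q^{-1}\||\sigma|^2/|\xi|^3$. Either $Px=0$ or $Px=T(\sigma)$, so $|y_*|\le\ell$. From $|\sigma|\le\|Q^{-1}\||g'|$ we get
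\[
\ell\le\frac{\delta|g'|}\Lambda\le\frac\delta{\sqrt{\beta'}},\qquad\ell^2\le\frac{\delta^{3/2}|g'|}{\Lambda^{3/2}}\le N^{-3}.
\]
By (\ref{eq:derivs}), $\|\nabla^2G\|\lesssim\Lambda$ on the ball $|y|\le4\ell$. On this ball, $-Q^{-T}\nabla G(y)$ is therefore within $O(\delta|\xi|)$ of $\sigma$. For small $\delta_0$, the map
\[
\Psi(y)=y_*+Q^{-1}T\big(-Q^{-T}\nabla G(y)\big)
\]
sends the ball into itself and has $\|D\Psi\|\le\frac12$. So it has a unique fixed point.

Every critical point in the ball is fixed by $\Psi$. Conversely, the fixed point is a critical point unless it equals $y_*$. That would imply (\ref{eq:exc}), which genericity excludes. At the fixed point, $\nabla^2e$ is nondegenerate of index one, and $\nabla^2e+t\nabla^2G=\nabla^2e\,(I-tD\Psi)$ is invertible for $0\le t\le1$. So the critical point has index one.

If $x=q_i$, the critical point belongs to camera $i$, because $|h_i(x+y)|/|P_i|\le4\ell$ while $|h_j(x+y)|/|P_j|\ge1/p_j-4\ell>4\ell$. If there were two inner critical points, the ball attached to the one farther from $q_i$ would contain both.
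\end{proof}

We will repeatedly use the scaling identity
\begin{equation}\label{eq:riesz}
\int_{\RR^3}|g|^{-a}|w+g|^{-a'}dg=C_{a,a'}|w|^{3-a-a'}\qquad(a,a'<3<a+a').
\end{equation}

\begin{lem}\label{lem:center}
Under the hypothesis of (b), $\EE(\Lambda/|g'|^2)\lesssim N^{-2}$ at every fixed point $x$. The probability that $q_i$ is not inner is $O(1/N)$.
\end{lem}
\begin{proof}
Let $J$ omit $i$ and $j$. Lemmas \ref{lem:one} and \ref{lem:sums} and equation (\ref{eq:riesz}) give
\[
\EE\frac{m_j}{|g'|^2}\lesssim\EE|w_J|^{-1}\lesssim N^{-3},\qquad\EE\frac{p_j^2}{|g'|}\lesssim\EE|w_J|^{-2/3}\lesssim N^{-2}.
\]
Since $\sqrt{\beta'}\le N+\beta'/N$ and $\EE|g'|^{-a}\lesssim N^{-3a}$ for $a=1,2$, the first claim follows.

For the second we may assume that $P_i$ is uniform on $\mathbb S^{11}$. Write $P_i=OP_0$, where $P_0\in\mathbb S^{11}$ and $O\in\mathrm O(3)$ are independent and uniform. The center $x=q_i$ and the number $\chi=\|Q^{-1}\|$ depend only on $P_0$. Given $P_0$ and the other cameras, $\sigma$ is uniform on a sphere of radius at least $|g'|$. If $q_i$ is not inner, then $|\xi|^2/|\sigma|^2\lesssim\chi\sqrt\Lambda/|g'|$. Hence
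\begin{equation}\label{eq:center}
\Pr\big(q_i\text{ is not inner}\mid P_0,(P_j)_{j\ne i}\big)\lesssim\chi\sqrt\Lambda/|g'| .
\end{equation}
Finally, $1/\chi$ is the distance from $P_0$ to the matrices of rank at most two. These have codimension two, so $\Pr(\chi>t)\lesssim t^{-2}$ and $\EE\chi<\infty$.
\end{proof}

\subsection{The Hessian at a saddle}
With sums taken over all cameras, let
\[
B=\sum_jv_jv_j^T,\qquad\beta=\sum_jp_j^2,\qquad U=\sum_{j<k}|v_j\wedge v_k|^2+\sum_{j\ne k}p_j^2m_k .
\]

\begin{lem}\label{lem:det}
At a saddle that belongs to camera $i$,
\[
|\det\nabla^2E|\le|\det M_i|+C\beta U .
\]
Moreover, $\beta\le n_Jp_i^2$ and $p_i\ge L_J$ for every set $J$ of at least $N-3$ cameras.
\end{lem}
\begin{proof}
By (\ref{eq:sandwich}), $B-\beta I\le\nabla^2E\le4B+\beta I$. The smallest eigenvalue of $\nabla^2E$ lies in $[-\beta,0]$, and $\lambda_J\le\beta$. Since $p_i$ is maximal we have $\beta\le n_Jp_i^2$, and so $p_i\ge L_J$.

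The other two eigenvalues are bounded in absolute value by the corresponding eigenvalues of $4B+\beta I$. The second elementary symmetric function of the eigenvalues of $B$ is $\sum_{j<k}|v_j\wedge v_k|^2$. Therefore
\[
|\det\nabla^2E|\lesssim\beta\Big(\sum_{j<k}|v_j\wedge v_k|^2+\beta\sum_km_k\Big)\lesssim\beta(U+p^2m),
\]
where $p=p_i$ and $m=m_i$. If $U\ge p^2m$ we are done.

Otherwise, let $D$ multiply $\omega$ by $p/\sqrt m$ and fix $\omega^\perp$. By (\ref{eq:sandwich}), $\|DMD\|\le5p^2$ and
\[
\|DM'D\|\le\beta'+4\sum_{j\ne i}\big(p^2m_j/m+|\omega\wedge v_j|^2\big)\lesssim U/m\le p^2 .
\]
The determinants of $D(M+M')D$ and $DMD$ thus differ by $O(p^4U/m)$. Dividing by $\det D^2=p^2/m$ gives the result.
\end{proof}

\subsection{Counting the outer saddles}
Fix all cameras except the $i$-th. The map $P_i\mapsto g_i(x)$ is a submersion wherever $g_i\ne0$. Almost surely $g_i\neq0$ at every critical point of $E$, since $G_i$ has only countably many critical points. The coarea formula on the manifold of pairs $(x,P_i)$ with $g_i=-g'\ne0$ gives the Kac-Rice inequality
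\begin{equation}\label{eq:kr}
\EE\sum_{\nabla E(x)=0}\frac{f}{|\det\nabla^2E(x)|}\lesssim\int_{\PP^3}\EE\,\langle f\rangle_{-g'(x)}\,dx .
\end{equation}
Here $f$ is any nonnegative measurable function of $x$ and the cameras, and the bracket integrates over camera $i$.

\begin{prop}\label{prop:outer}
Under the hypothesis of (a), the expected number of saddles is $O(N^{8/3})$. Under the hypothesis of (b), the expected number of outer saddles of each camera is $O(1/N)$.
\end{prop}
\begin{proof}
Up to a constant, $p_i^2U$ is bounded by a sum of terms of the four types in the table below, where $i,j,k$ are distinct. For each term, let $J$ consist of the cameras that do not occur in it. Condition on these cameras and write $w=w_J$. Multiply the term by $\one_{p\ge L}$, apply $\langle\cdot\rangle_{-g'}$, and take the expectation over cameras $j$ and $k$. Lemma \ref{lem:one} and equation (\ref{eq:riesz}) give the following bounds.
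\[
\begin{array}{c|c|c|c}
\text{type}&\text{term}&\text{number of terms}&\text{bound}\\\hline
\mathrm I&p^2|v\wedge v_j|^2&O(N)&L^{-1}\\
\mathrm{II}&p^2|v|^2p_j^2&O(N)&L^{-1}|w|^{-2/3}\\
\mathrm{III}&p^4m_j&O(N)&|w|^{-5/6}\\
\mathrm{IV}&p^2m_jm_k&O(N^2)&\min\big(|w|^{-2/3},\,L^{-3/2}|w|^{-1/6}\big)
\end{array}
\]
Only type I needs a further remark. Here $v$ is parallel to $w+g_j$ and $v_j$ is parallel to $g_j$, so the sine of the angle between them is at most $|w|/|g_j|$. The resulting bound is
\begin{equation}\label{eq:typeI}
\frac1L\int_{\RR^3}\frac{\min(1,|w|^2/|g_j|^2)}{|g_j|^2\,|w+g_j|}\,dg_j ,
\end{equation}
and the integral is finite and independent of $w$.

In case (a), lemma \ref{lem:det} shows that every saddle satisfies $|\det\nabla^2E|\le\sum_i(|\det M_i|+Cp_i^2U)$. Apply (\ref{eq:kr}) to the $i$-th summand, with respect to camera $i$. By (\ref{eq:sandwich}), the measure that defines $\langle|\det M|\rangle_w$ is at most a constant times the finite measure
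\begin{equation}\label{eq:detM}
\Delta^2\rho^{-12}S^{-3/2}\,ds\,d\eta\,d\theta .
\end{equation}
Using the table with $L=1$ and lemma \ref{lem:sums}, we get a total of $O(N(1+N+N^2\cdot N^{-1/3}))$.

In case (b), we apply (\ref{eq:kr}) to $f=|\det M_i|+C\beta U$, restricted to the outer saddles of camera $i$. By lemma \ref{lem:det}, the contribution of $\beta U$ is bounded by the table with $L=L_J$ and an extra factor $n_J$. By lemma \ref{lem:sums} and H\"older's inequality, the four types contribute
\begin{equation}\label{eq:totals}
O(N^{-1}),\qquad O(N^{-3}),\qquad O(N^{-3/2}),\qquad O(N^{-3/2}).
\end{equation}

It remains to treat $|\det M|$. When $g=-g'$ we have $\sigma=(s,0,-s^2)$ and $\|Q^{-1}\|\le\rho^2/(\tau\Delta)$. Put $t=(1+s)^2\sqrt\Lambda/|g'|$. Then $\delta\le t^2\rho^4/\Delta^2$. On the set where $x$ is not inner, (\ref{eq:detM}) is therefore at most a constant times
\begin{equation}\label{eq:meas2}
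\frac{\sqrt\Lambda}{|g'|}\cdot\Delta^2\rho^{-12}\,t^{-2}\,\one_{t\ge\sqrt{\delta_0}\,\Delta/\rho^2}\,dt\,d\eta\,d\theta .
\end{equation}
The second factor has finite mass, because $\Delta\rho^{-10}\le\rho^{-8}$ is integrable on $\RR^6$. The first has mean $O(1/N)$ by lemma \ref{lem:center}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}(a) and (b)]
Bounded values of $N$ are covered by $R_N\le27N^3$. Part (a) follows from propositions \ref{prop:morse} and \ref{prop:outer}. By lemma \ref{lem:inner}, $|\nu_i-1|$ is at most the number of outer saddles of camera $i$, plus one if $q_i$ is not inner. In case (b) this gives
\begin{equation}\label{eq:nu}
\EE|\nu_i-1|\lesssim1/N .
\end{equation}
Saddles of index two or three are outer, so $\EE(c_2+c_3)\lesssim1$. By proposition \ref{prop:morse},
\begin{equation}\label{eq:final}
\tfrac12\big(R_N-r(N)\big)=\sum_i(\nu_i-1)-c_2 ,
\end{equation}
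and (b) follows.
\end{proof}

\section{The average ED degree of the multiview variety}\label{sec:limit}
In this section we assume the hypothesis of (c). We identify the cameras with $\nu_i\ne1$ and find the limiting distribution of their number.

\subsection{The local model}
Normalize $|P_i|=1$. In the chart at $x=q_i$, use the coordinates $(Y,Z)=Qy$. The \emph{mark} of camera $i$ is
\[
\zz_i=(a,a_0,K,\hat\beta,\chi)=\big(N^{-5/2}\nabla_YG,\ N^{-3}\partial_ZG,\ N^{-4}\nabla_Y^2G,\ N^{-2}\beta',\ \|Q^{-1}\|\big),
\]
evaluated at the center. Let $\Omega$ be the open set of all tuples of this shape with $a_0\ne0$ and $K$ positive definite. To a point of $\Omega$ we attach the function
\[
\Phi(y,z)=\frac{|y|^2}{2z^2}+a\cdot y+a_0z+\tfrac12y^TKy,\qquad y\in\RR^2,\ z\ne0 .
\]
It is strictly convex in $y$. Let $k_1,k_2$ be the eigenvalues of $K$, and let $a_1,a_2$ be the coordinates of $a$ in an orthonormal eigenbasis. After eliminating $y$, the critical points correspond to the solutions of
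\begin{equation}\label{eq:model}
\frac{a_1^2z}{(1+k_1z^2)^2}+\frac{a_2^2z}{(1+k_2z^2)^2}=a_0 .
\end{equation}

The left side is odd, and it vanishes at $0$ and $\infty$. For $a\ne0$, the numerator of its derivative is a quartic in $z^2$ which is positive at $0$ and negative at $\infty$. So the left side has at most three critical points with $z>0$, and (\ref{eq:model}) has at most four real solutions.

Let $\Omega_0\subset\Omega$ be the relatively closed set where some real solution is multiple. For fixed $a_0$ and $K$, it meets each ray in the $a$-plane in at most three points. Off $\Omega_0$ the critical points alternate between indices zero and one. The number $\nu(\zz)$ of saddles of $\Phi$ is then locally constant, with values in $\{0,1,2\}$.

We have $\nu=0$ for small $a$. If $k_1/k_2$ is large and $a_j^2$ is close to $8|a_0|\sqrt{k_j}$, then $\nu=2$. To see this, evaluate (\ref{eq:model}) at $|z|=k_1^{-1/2}$, $(k_1k_2)^{-1/4}$ and $k_2^{-1/2}$.

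We say that a point is \emph{near} $q_i$ if its distance from $q_i$ is at most $N^{-5/4}$.

\begin{lem}\label{lem:local}
Let $\cC\subset\Omega$ be compact, let $N$ be large in terms of $\cC$, and suppose that $\zz_i\in\cC$. Then there are $O_\cC(1)$ critical points near $q_i$. They belong to camera $i$ and have index at most one. If $\cC\cap\Omega_0=\emptyset$, then exactly $\nu(\zz_i)$ of them are saddles.
\end{lem}
\begin{proof}
Constants in this proof depend on $\cC$. Near $q_i$ we have $p_i\ge N^{5/4}$ and $\beta'\lesssim N^2$, so all critical points there belong to camera $i$. By (\ref{eq:derivs}), the second and third derivatives of $G$ are $O(N^4)$ and $O(N^5)$. With $Y=N^{-3/2}y$ and $Z=N^{-2}z$, the critical equations become
\[
\frac y{z^2}+a+Ky=O\big(N^{-1/4}(|y|+|z|)\big),\qquad\frac{|y|^2}{z^3}=a_0+O(N^{-1/4}).
\]
The second gives $|z|\asymp|y|^{2/3}$. Pairing the first with $y$ then gives $|y|^{2/3}+|y|^2\lesssim|y|$. So all solutions have $|y|\asymp|z|\asymp1$.

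By Taylor's theorem, $(E-G(q_i))/N-\Phi$ tends to zero uniformly on a complex neighborhood of this compact region. The real critical points of $\Phi$ are isolated among its complex critical points, by (\ref{eq:model}). Along any sequence of marks converging in $\cC$, the critical points of $E$ accumulate at those of the limiting $\Phi$. Their number is eventually at most the sum of the multiplicities, and nondegenerate critical points persist with their index. The claims follow from the compactness of $\cC$ and the strict convexity of $\Phi$ in $y$.
\end{proof}

The next lemma shows that the local model accounts for almost all of the error in (\ref{eq:nu}).

\begin{lem}\label{lem:tight}
For every $\epsilon>0$ there is a compact set $\cC\subset\Omega$ such that, for large $N$, both of the following are at most $\epsilon/N$:
\begin{itemize}
\item the probability that $q_i$ is not inner and $\zz_i\notin\cC$;
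\item the expected number of outer saddles $x$ of camera $i$ such that $x$ is not near $q_i$ or $\zz_i\notin\cC$.
\end{itemize}
\end{lem}
\begin{proof}
We revisit the integrals of section \ref{sec:saddles} and discard finitely many pieces, each of mass at most a small multiple of $\epsilon/N$. The constants that describe what remains may depend on $\epsilon$.

Call $x$ \emph{regular} if $|g'|\asymp N^3$, $\beta'\lesssim N^2$, and the smallest eigenvalue of $\sum_{j\ne i}v_jv_j^T$ is $\gtrsim N^4$. Then $\Lambda\asymp N^4$, and $M'$ is positive definite with eigenvalues $\asymp N^4$. By lemma \ref{lem:sums}, a fixed point is regular with probability as close to one as we like. By lemma \ref{lem:center}, $N\sqrt\Lambda/|g'|$ is bounded in $L^2$. So we can discard the points which are not regular from both (\ref{eq:center}) and (\ref{eq:meas2}).

In (\ref{eq:center}) we can also assume $\chi\lesssim1$, since $\chi$ is integrable. Then $|\sigma|\asymp N^3$, and a center which is not inner has $|\xi|\lesssim N^{5/2}$. The mark thus lies in a compact subset of $\Omega$. This proves the first claim.

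For the second, (\ref{eq:totals}) lets us discard the terms of types II, III and IV. We claim that in the remaining terms we may assume
\begin{equation}\label{eq:tame}
x\text{ is regular},\qquad S\asymp N,\qquad\tau\asymp N^2,\qquad\rho\asymp\Delta\asymp1 .
\end{equation}
For the term $|\det M|$, the second factor of (\ref{eq:meas2}) is a fixed finite measure. We can therefore assume $t\asymp\rho\asymp\Delta\asymp1$, which gives (\ref{eq:tame}).

For a term of type I, the factor $N^2n_J/L_J$ is bounded in $L^2$. By lemma \ref{lem:sums} we can assume $|w_J|\asymp N^3$, $\beta_J\asymp L_J\asymp N^2$ and $\lambda_J\asymp N^4$. Since the integral (\ref{eq:typeI}) converges, we can assume $|g_j|\asymp|w_J+g_j|\asymp N^3$. The estimate for $\langle p|v|^2\rangle$ in lemma \ref{lem:one}, applied to camera $j$ together with Markov's inequality, then lets us assume $p_j\lesssim N$. So $x$ is regular. Finally, by (\ref{eq:meas1}) we can assume $L_J/\tau\asymp\rho\asymp\Delta\asymp1$. This again gives (\ref{eq:tame}).

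Now assume (\ref{eq:tame}), with the normalization $h(x)=1$. All singular values of $P_i|_{x^\perp}$, and hence of $P_i$, are $\asymp N^2$. Thus $\chi\lesssim1$. Since $|P_ix|\asymp N^{1/2}$, the center is within $O(N^{-3/2})$ of $x$. By (\ref{eq:derivs}), the Hessian of $G$ at $q_i$ is still positive definite with eigenvalues $\asymp N^4$. As vectors in $\RR^4$,
\[
\nabla G(q_i)=g'+O(N^{5/2})=s^2b-s\alpha+O(N^{5/2})=s^2h+O(N^{5/2}).
\]
So $|a|\lesssim1$ and $|a_0|\asymp1$, and the mark lies in a compact subset of $\Omega$.
\end{proof}

\subsection{The distribution of the marks}
We first define the limiting measure. Let $P_0$ be uniform on $\mathbb S^{11}$, with center $q$, and let $Q_0=P_0|_{q^\perp}$. Given $P_0$, take a Poisson process of pairs $(t,P)$ in $\RR\times\{P\in\mathbb S^{11}:h(q)=0\}$ with intensity $\phi(P)\,dt\,dP/\mathrm{vol}(\mathbb S^{11})$, where $dP$ is surface measure. Summing over its points, put
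\[
g_\infty=-\sum\frac{|Fq|^2h}{t^3},\qquad M_\infty=3\sum\frac{|Fq|^2hh^T}{t^4},\qquad\beta_\infty=\sum\frac1{t^2}.
\]
Choose $O$ uniformly among the orthogonal matrices that take $Q_0^{-T}g_\infty$ to the third coordinate axis, and let $Q=OQ_0$. Write $Q^{-T}g_\infty=(0,0,a_0)$, and let $K$ be the upper left $2\times2$ block of $Q^{-T}M_\infty Q^{-1}$. We define a measure $\mu$ on $\Omega$ and the constants $\lambda_\pm$ by
\begin{equation}\label{eq:lambda}
\int f\,d\mu=\EE\left[\frac{\phi(OP_0)}{2\pi a_0^2}\int_{\RR^2}f\big(a,a_0,K,\beta_\infty,\|Q^{-1}\|\big)\,da\right],\qquad\lambda_\pm=\mu\{\nu=1\pm1\}.
\end{equation}

\begin{lem}\label{lem:intensity}
Let $D$ be a relatively compact Borel subset of $\Omega$ with $\mu(\partial D)=0$. Then $N\Pr(\zz_1\in D\mid P_2,\dots,P_N)$ is uniformly bounded and converges in probability to $\mu(D)$. Moreover, $\mu(\Omega_0)=0$ and $\lambda_\pm>0$.
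\end{lem}
\begin{proof}
Let $\mathcal J_N(q)=(N^{-3}g',N^{-4}M',N^{-2}\beta')$, evaluated at a fixed point $q$. The pairs $(Nh_j(q),P_j)$ converge in law to the Poisson process above. The cameras with $|Nh_j(q)|>T\ge1$ contribute to $\mathcal J_N(q)$ at most a constant times the sum of their $(p_j/N)^2$, and this sum has mean $O(1/T)$. Hence $\mathcal J_N(q)$ converges in law to $(g_\infty,M_\infty,\beta_\infty)$. By lemma \ref{lem:sums}, almost surely $g_\infty\ne0$ and $M_\infty$ is positive definite. The values of $\mathcal J_N$ at two distinct points are asymptotically independent, since a given $|h_j|$ is below $T/N$ at both with probability $O_T(N^{-2})$.

Let $f$ be continuous with compact support in $\Omega$. Integrate over $P_1=OP_0$, with weight $\phi(OP_0)$ and with $O$ uniform in $\mathrm O(3)$. For fixed $P_0$, the vector $(N^{-1/2}a,a_0)$ is uniform on the sphere of radius $N^{-3}|Q_0^{-T}g'|$. On the support of $f$ it lies within $O(N^{-1/2})$ of one of the two poles, and all the other data lie in a compact set. By uniform continuity,
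\[
N\,\EE\big(f(\zz_1)\mid P_2,\dots,P_N\big)=\int\Gamma\big(P_0,\mathcal J_N(q)\big)\,dP_0+o(1)
\]
uniformly in $P_2,\dots,P_N$. Here $\Gamma$ is the bounded continuous function obtained by averaging the bracket in (\ref{eq:lambda}) over $O$. By the first paragraph and dominated convergence, the mean of the integral tends to $\int f\,d\mu$ and its variance tends to zero. Approximating $\one_D$ from above and below gives the first claim.

Since $\mu$ is Lebesgue measure in the variable $a$, we have $\mu(\Omega_0)=0$ and $\lambda_->0$. For $\lambda_+>0$ we need the ratio of the eigenvalues of $K$ to be large with positive probability. This happens when $Q_0$ is close to a matrix with orthogonal rows, the last parallel to $g_\infty$ and the first two of very different lengths.
\end{proof}

Let $\cC\subset\Omega$ be compact with $\mu(\partial\cC)=0$. Put
\[
D_\pm=\{\zz\in\cC\setminus\Omega_0:\nu(\zz)=1\pm1\},\qquad W_\pm=\#\{i:\zz_i\in D_\pm\}.
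\]

\begin{lem}\label{lem:poisson}
The pair $W=(W_+,W_-)$ converges in law to a pair of independent Poisson variables with means $\mu(D_\pm)$, and $\EE W_\pm\to\mu(D_\pm)$.
\end{lem}
\begin{proof}
The expectations converge by lemma \ref{lem:intensity}. For the law, we first show that deleting one camera rarely affects the others.

If a mark lies in a fixed compact subset of $\Omega$, then $|h_i|\gtrsim1$, and $h_i/|h_i|$ lies in one of two caps of radius $O(N^{-1/2})$ around the directions $\pm\nabla G_i(q_i)$. Given $q_i$ and the other cameras, $h_i/|h_i|$ has a bounded density on the unit sphere of $q_i^\perp$. So this event has conditional probability $O(1/N)$.

Let $\zz_2^*$ be the mark of camera $2$ computed without camera $1$. Let $\mathcal A$ be the event that $D_+$ or $D_-$ contains exactly one of $\zz_2$ and $\zz_2^*$. We claim that
\begin{equation}\label{eq:delete}
\Pr(\mathcal A)=o(N^{-1}),\qquad\Pr(\mathcal A,\ \zz_1\in\cC)=o(N^{-2}).
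\end{equation}
Let $\mathcal N_{ij}$ be the event that $|h_i(q_j)|<N^{-4/5}$.

On $\mathcal A\setminus\mathcal N_{12}$, camera $1$ changes the mark of camera $2$ by $O(N^{-1/10})$. So $\zz_2^*$ is within this distance of $\partial D_+\cup\partial D_-$. The latter event does not involve camera $1$. It has probability $o(1/N)$ by lemma \ref{lem:intensity}, whose proof also applies to $\zz_2^*$. This case therefore satisfies both bounds.

Given $q_2$ and the other cameras, $\mathcal A$ has probability $O(1/N)$. Hence $\Pr(\mathcal A\cap\mathcal N_{12})\lesssim N^{-9/5}$, and the first bound is proved. If in addition $\zz_1\in\cC$ and $\mathcal N_{21}$ fails, then the mark of camera $1$ computed without camera $2$ lies in a fixed compact neighborhood of $\cC$. Revealing first the cameras other than the second, then $q_2$, and then $P_2$, we get probability $O(N^{-1}N^{-4/5}N^{-1})$.

It remains to bound the probability that $\zz_1\in\cC$ and both $\mathcal N_{12}$ and $\mathcal N_{21}$ hold. Condition on $q_1$ and the other cameras, and let $d$ be the distance from $q_1$ to $q_2$. Then $h_1/|h_1|$ must lie in one of the two caps and in a band of width $O(N^{-4/5}/d)$. This has probability $O(N^{-13/10}/d)$. The integral of $1/d$ over the slab $|h_2(q_1)|<N^{-4/5}$ is $O(N^{-4/5}/|h_2|)$, and $1/|h_2|$ is integrable. The total is $O(N^{-21/10})$, which proves (\ref{eq:delete}).

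We finish with the size bias identity that underlies Chen's method \cite{Chen}. Let $W^*$ be the pair of counts after camera $1$ is deleted. By (\ref{eq:delete}), $\Pr(W\ne W^*)\to0$. For a pair $k=(k_+,k_-)$ of nonnegative integers, symmetry, (\ref{eq:delete}) and lemma \ref{lem:intensity} give
\begin{align*}
(k_++1)\Pr\big(W=k+(1,0)\big)&=N\Pr\big(\zz_1\in D_+,\ W=k+(1,0)\big)\\
&=N\Pr(\zz_1\in D_+,\ W^*=k)+o(1)\\
&=\mu(D_+)\Pr(W=k)+o(1).
\end{align*}
The same holds in the second coordinate. The laws of $W$ are tight, and these recursions force every subsequential limit to be the stated product of Poisson laws.
\end{proof}

\subsection{The limit law}
We can now complete the proof of the main theorem.

\begin{proof}[Proof of theorem \ref{thm:main}(c)]
Given $\epsilon>0$, take $\cC$ as in lemma \ref{lem:tight}. We may enlarge it so that it contains any given compact subset of $\Omega$ and has $\mu(\partial\cC)=0$. Let $o_i$ be the number of saddles described in the second item of that lemma.

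If $\zz_i\notin\cC$, then $|\nu_i-1|\le o_i$ unless $q_i$ is not inner, in which case $|\nu_i-1|\le o_i+1$. If $\zz_i\in\cC$, then by lemmas \ref{lem:inner} and \ref{lem:local}, $\nu_i-o_i$ is the number of saddles near $q_i$. This number is $O_\cC(1)$. For large $N$ it equals $\nu(\zz_i)$ unless $\zz_i$ lies in a prescribed neighborhood of $\Omega_0\cap\cC$, which we can take to have arbitrarily small measure. By lemmas \ref{lem:tight} and \ref{lem:intensity}, for large $N$ we obtain
\[
\EE\big|\nu_i-1-\one_{D_+}(\zz_i)+\one_{D_-}(\zz_i)\big|\le3\epsilon/N .
\]
Comparing with (\ref{eq:nu}), we see that $\mu(D_+)+\mu(D_-)$ is bounded independently of $\cC$. Hence $\lambda_\pm<\infty$.

Saddles of index two or three are counted by the $o_i$, so $\EE(c_2+c_3)\le\epsilon$. Equation (\ref{eq:final}) now gives
\[
\limsup_{N\to\infty}\ \EE\Big|\tfrac12\big(R_N-r(N)\big)-(W_+-W_-)\Big|\le4\epsilon .
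\]
Apply lemma \ref{lem:poisson}, and then let $\epsilon\to0$ while $\cC$ exhausts $\Omega$. Since $\mu(D_\pm)\to\lambda_\pm$, this gives both the limit law and the limit of the expectation.
\end{proof}

The proof also determines the indices. With probability tending to one there are no critical points of index two or three. On that event the error function has $\binom N3+N+Z_N$ local minima and $N+Z_N$ saddles, where $Z_N=\frac12(R_N-r(N))$.

\end{document}
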